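\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\ex}{ex}

\title{Codegree conditions forcing tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piga, Sanhueza-Matamala, and Schacht determined asymptotically the minimum codegree that forces a $3$-uniform tight cycle of a given length, and asked for its exact value. We answer their question for all sufficiently long cycles: if $3\nmid\ell$, then the largest minimum codegree of a large $n$-vertex $3$-graph with no tight $\ell$-cycle is $\lfloor (n-1)/3\rfloor$.

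We also find the exact value for every long $k$-uniform tight cycle of codegree Tur\'an density $1/2$. It equals $\lfloor (n+\sigma)/2\rfloor-k+2$, where $\sigma=(k-2)/(2u)$ if $\ell u\equiv1$ mod $k$ for some positive divisor $u$ of $k-2$, and $\sigma=0$ otherwise. Both results rest on a general theorem: in a hypergraph of linear minimum codegree with no tight $\ell$-cycle, a bounded set of vertices meets all closed tight walks of length $\ell$ modulo $k$.
\end{abstract}

\section{Introduction}

Tight cycles are among the main test cases of hypergraph Tur\'an theory. The \emph{tight cycle} $C^k_\ell$ is the $k$-uniform hypergraph ($k$-graph) on $\ell$ cyclically ordered vertices whose edges are the sets of $k$ consecutive vertices. The \emph{minimum codegree} $\delta(H)$ of a $k$-graph $H$ is the least number of edges containing a set of $k-1$ vertices. Let $\ex_{k-1}(n,F)$ be the largest minimum codegree of an $F$-free $k$-graph on $n$ vertices. Mubayi and Zhao~\cite{MZ} showed that $\ex_{k-1}(n,F)/n$ has a limit $\gamma(F)$, the \emph{codegree Tur\'an density} of $F$.

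If $k$ divides $\ell$, then $C^k_\ell$ is $k$-partite and its density is zero~\cite{Erd}. For $k=3$ and $3\nmid\ell$, split the vertices into three equal parts $V_i$, $i\in\Z_3$, and take all triples with two vertices in some $V_i$ and one in $V_{i+1}$. This $3$-graph is $C^3_\ell$-free and has minimum codegree $n/3-1$. Piga, Sanhueza-Matamala, and Schacht~\cite{PSS}, with a complement by Ma~\cite{Ma}, proved that $\gamma(C^3_\ell)=1/3$ for all such $\ell\ge10$. The paper~\cite{PSS} closes with the exact problem.

\begin{problem}[Piga--Sanhueza-Matamala--Schacht~\cite{PSS}]\label{prob}
Let $\ell\ge5$ be not divisible by $3$. Is the above construction optimal for $\ex_2(n,C^3_\ell)$?
\end{problem}

For $\ell=10$, they expected an upper bound of the form $n/3+c$ and asked for the best constant $c$.

In higher uniformities, the density depends on the two parameters
\[ g:=\gcd(k,\ell)\qquad\text{and}\qquad m:=k/g,\]
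which keep this meaning throughout the paper. The following theorem combines results of Han, Lo, and Sanhueza-Matamala~\cite{HLS} and of Ma and Rong~\cite{MR}. The upper bound $1/3$ for long cycles was found independently by Balogh, Luo, and Sankar~\cite{BLS}.

\begin{theorem}[\cite{HLS,MR}]\label{thm:known}
Let $k\ge3$, $\ell\ge20k^2$, and $k\nmid\ell$. If $m$ is even, then $\gamma(C^k_\ell)=1/2$. If $m$ is odd, then $\gamma(C^k_\ell)\le1/3$, with equality when $3\mid m$ or $g\le3$.
\end{theorem}

All these upper bounds leave an error of $o(n)$ in $\ex_{k-1}(n,C^k_\ell)$. Removing this error is a separate matter, because a few vertices with unusual links can raise the minimum codegree without creating the cycle.

\subsection{Our results}

We solve Problem~\ref{prob} for all but finitely many lengths.

\begin{theorem}\label{thm:three}
There exists $\ell_0$ such that for every $\ell\ge\ell_0$ not divisible by $3$ and every $n\ge n_0(\ell)$,
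\[\ex_2(n,C^3_\ell)=\left\lfloor\frac{n-1}{3}\right\rfloor.\]
\end{theorem}

So for long cycles the three-part construction is optimal when $3\mid n$, and it is off by one otherwise. The best constant in the bound $n/3+c$ is $c=-1/3$. Our proof does not reach short cycles, and in particular the case $\ell=10$ stays open.

We also determine the exact value for all long cycles of density $1/2$. Here the answer has an unexpected arithmetic term. For even $k$, put
\[
\sigma(k,\ell):=\begin{cases}\dfrac{k-2}{2u}&\text{if $\ell u\equiv1$ mod $k$ for a positive divisor $u$ of $k-2$,}\\[2mm] 0&\text{if there is no such divisor.}\end{cases}
\]
Such a divisor is unique and odd, so $\sigma(k,\ell)$ is an integer.

\begin{theorem}\label{thm:even}
For every even $k\ge4$ there exists $\ell_0$ such that if $\ell\ge\ell_0$, $m$ is even, and $n\ge n_0(k,\ell)$, then
\[\ex_{k-1}(n,C^k_\ell)=\left\lfloor\frac{n+\sigma(k,\ell)}{2}\right\rfloor-k+2.\]
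\end{theorem}

For example, $\sigma(8,\ell)$ equals $3$ for $\ell\equiv1$, equals $1$ for $\ell\equiv3$, and equals $0$ for the other residues modulo $8$. When $k$ is a power of two, Theorem~\ref{thm:even} covers every long cycle of length not divisible by $k$.

The common first step of the two proofs works for any linear codegree.

\begin{theorem}\label{thm:delete}
For every $k\ge3$ and $\alpha>0$ there exists $\ell_0$ such that for every $\ell\ge\ell_0$ with $k\nmid\ell$ there are $c$ and $n_0$ with the following property. Every $C^k_\ell$-free $k$-graph $H$ on $n\ge n_0$ vertices with $\delta(H)\ge\alpha n$ has a set $T$ of at most $c$ vertices such that $H-T$ contains no closed tight walk of length congruent to $\ell$ modulo $k$.
\end{theorem}

It also gives a bounded error term in all the remaining cases of Theorem~\ref{thm:known}.

\begin{corollary}\label{cor:odd}
Let $k\ge3$, let $\ell\ge\ell_0(k)$, and let $m>1$ be odd. Then $\ex_{k-1}(n,C^k_\ell)\le n/3+O(1)$ as $n\to\infty$. If moreover $3\mid m$ or $g\le3$, then $\ex_{k-1}(n,C^k_\ell)=n/3+O(1)$.
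\end{corollary}

Our approach comes from the work of Grzesik and Volec~\cite{GV} on the exact semidegree threshold of directed cycles. They first describe the graphs with no closed walk of the forbidden length, and confine the deviations from this structure to a small set of vertices. Summing degrees over a transversal then produces detours through that set, called \emph{sidewalks}, and modular arithmetic decides whether the detours combine into the cycle. Their extremal graphs contain as many detours as the arithmetic permits. We carry out this plan for tight cycles. The main new difficulty is Theorem~\ref{thm:delete}, since a closed tight walk may have to repeat its exceptional vertices, and a tight path cannot simply be retraced.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:constr} gives the lower bounds. Theorem~\ref{thm:delete} and Corollary~\ref{cor:odd} are proved in Section~\ref{sec:delete}. The upper bounds of Theorems~\ref{thm:three} and~\ref{thm:even} are proved in Sections~\ref{sec:three} and~\ref{sec:even}. Section~\ref{sec:outro} lists the questions that remain.

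\section{Notation and Preliminaries}\label{sec:prelim}

For a set $S$ of $k-1$ vertices, $N(S)$ is the set of vertices $v$ such that $S\cup\{v\}$ is an edge; we call them the \emph{neighbors} of $S$. All walks, paths, and cycles are tight. A \emph{walk} is a sequence of vertices in which every $k$ consecutive entries form an edge, and a \emph{path} is a walk with no repeated vertex. A \emph{closed walk} is a cyclic sequence with the same property. The \emph{length} is the number of edges, counted with multiplicity. A \emph{tuple} is a sequence of $k-1$ distinct vertices. A path goes \emph{from} its first $k-1$ vertices \emph{to} its last $k-1$ vertices.

We use the theorem of Erd\H{o}s~\cite{Erd} in its counting form~\cite{ES}. An \emph{$s$-box} in $X_1\times\dots\times X_r$ is a product of $s$-element subsets of $X_1,\dots,X_r$.

\begin{theorem}[\cite{Erd,ES}]\label{thm:box}
For all $r,s$ and $\varepsilon>0$ there exists $\eta>0$ such that if the sets $X_1,\dots,X_r$ are large enough, then every subset of $X_1\times\dots\times X_r$ of density at least $\varepsilon$ contains at least an $\eta$-fraction of all the $s$-boxes.
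\end{theorem}

\subsection{Closed walks}

It is convenient to encode walks by permutations of an edge, as in~\cite{KLP,San}. An \emph{ordered edge} is a sequence $x=(x_1,\dots,x_k)$ that lists an edge, with indices in $\Z_k$. A \emph{move} replaces one coordinate so that the result is again an ordered edge; it may leave the coordinate unchanged. Let $x^b$ be the rotation of $x$ given by $x^b_i=x_{i-b}$.

\begin{lemma}\label{lem:moves}
Let $0<b<k$. If a $k$-graph has a closed walk of length $b$ mod $k$, then some ordered edge $x$ can be turned into $x^b$ by moves. Conversely, if $j$ moves turn $x$ into $x^b$, then there is a closed walk of length $jk+b$.
\end{lemma}

\begin{proof}
Extend a closed walk $v_1\dots v_L$ periodically. For $s\ge0$, order the edge $\{v_{s+1},\dots,v_{s+k}\}$ by putting $v_i$ in coordinate $i$ mod $k$. Consecutive values of $s$ differ by a move, and the ordered edges for $s=0$ and $s=L$ are $x$ and $x^L$.

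If two ordered edges differ by a move, then their concatenation is a walk. So concatenate the $j+1$ ordered edges from $x$ to $x^b$, and append one more copy of $x^b$. The resulting walk begins with $x$, and $x$ appears again after $jk+b$ entries.
\end{proof}

The next lemma is the counterpart of the diameter bounds in~\cite{GV,KLP}.

\begin{lemma}\label{lem:short}
For every $k$ and $\alpha>0$ there exists $L=L(k,\alpha)$ with the following property. Let $G$ be a $k$-graph on $N$ vertices with $\delta(G)\ge\alpha N$, and let $0<b<k$. If $G$ has a closed walk of length $b$ mod $k$, then it has such a walk of length at most $L$.
\end{lemma}

\begin{proof}
By replacing the coordinates one after another, every ordered edge reaches at least $(\alpha N)^k$ ordered edges within $k$ moves. Take a shortest sequence of moves from some $x$ to $x^b$. The sets reached in this way from its terms number $0,\,2k+1,\,2(2k+1),\dots$ are pairwise disjoint. Hence the sequence has fewer than $(2k+1)\alpha^{-k}$ moves, and Lemma~\ref{lem:moves} applies.
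\end{proof}

\subsection{The structure above one third}

We need the following theorem of Ma and Rong.

\begin{theorem}[{\cite[Theorem 1.2]{MR}}]\label{thm:MR}
Let $k\ge3$, $k\nmid\ell$, and $\ell\ge20k^2$. Let $G$ be a $k$-graph on $N$ vertices with $\delta(G)>N/3$ and with no closed walk of length $\ell$. Then there is a partition $V(G)=A\cup B$ with $N/3\le|B|\le2N/3$ such that every edge has an odd number of vertices in each of $A$ and $B$.
\end{theorem}

\section{Constructions of $C^k_\ell$-free hypergraphs with the best possible codegree}\label{sec:constr}

Both constructions add to a standard example some vertices that serve two purposes at once. They play the role of the maneuvers of~\cite{GV}.

\subsection{The uniformity is three}

Take parts $V_i$, $i\in\Z_3$, of sizes at least $\lfloor(n-1)/3\rfloor$, and one more vertex $t$. Call a triple \emph{regular of kind $i$} if it has two vertices in $V_i$ and one in $V_{i+1}$. The edges are all the regular triples, and all the triples formed by $t$ and two vertices from different parts.

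A pair inside $V_i$ has $|V_{i+1}|$ neighbors. A pair meeting both $V_i$ and $V_{i+1}$ has $|V_i|-1$ neighbors in $V_i$, and also the neighbor $t$. A pair containing $t$ has two whole parts as neighbors. So the minimum codegree is at least $\lfloor(n-1)/3\rfloor$.

Consider a cycle $C$ of length $\ell\ge5$. Its edges that avoid $t$ are consecutive, and two regular triples sharing a pair have the same kind. Hence all these edges have one kind $i$, and $V(C)\subseteq V_i\cup V_{i+1}\cup\{t\}$. Every edge of $C$ through $t$ then has one vertex in $V_i$ and one in $V_{i+1}$. Thus every edge of $C$ has exactly one vertex in $V_{i+1}$, which gives $\ell=3|V(C)\cap V_{i+1}|$. This proves the lower bound in Theorem~\ref{thm:three}.

\subsection{The value of $m$ is even}

Write $\sigma=\sigma(k,\ell)$. If $\sigma>0$, let $u$ be the divisor from its definition and put
\[I:=\{u,\,3u,\,5u,\,\dots,\,k-2-u\}.\]
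Otherwise put $I:=\emptyset$. In both cases $|I|=\sigma$. The vertex set consists of two parts $A$ and $B$ of sizes at least $\lfloor(n-\sigma)/2\rfloor$, and of one vertex $t_i$ for each $i\in I$. For odd $r$ with $1\le r\le k-1$ and a set $S$ of vertices, let
\[A_r:=A\cup\{t_i: i<r\}\qquad\text{and}\qquad f_S(r):=|S\cap A_r|-r.\]
Observe that
\begin{equation}\label{eq:step}
f_S(r+2)=\begin{cases}f_S(r)-1&\text{if $r\in I$ and $t_r\in S$,}\\ f_S(r)-2&\text{otherwise.}\end{cases}
\end{equation}
A $k$-set $e$ is an edge if $f_e(r)=0$ for some odd $r$. By~\eqref{eq:step} this $r$ is unique, and we call it the \emph{level} of $e$.

\begin{claim}
The minimum codegree is at least $\lfloor(n+\sigma)/2\rfloor-k+2$.
\end{claim}

\begin{proof}
Let $|S|=k-1$. Since $f_S(1)\ge-1$ and $f_S(k-1)\le0$, there is an odd $r$ with $f_S(r)\in\{-1,0\}$ by~\eqref{eq:step}. Note that $|A_r|-r$ decreases with $r$. If $f_S(r)=-1$, then every vertex of $A_r\setminus S$ is a neighbor of $S$, and there are
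\[|A_r|-r+1\ge|A_{k-1}|-k+2=|A|+\sigma-k+2\]
of them. If $f_S(r)=0$, then every vertex outside $A_r\cup S$ is a neighbor, and there are
\[n-|A_r|-(k-1-r)\ge n-|A_1|-k+2=|B|+\sigma-k+2\]
of them.
\end{proof}

\begin{claim}
If $\ell>k\sigma$, then the hypergraph is $C^k_\ell$-free.
\end{claim}

\begin{proof}
Suppose that $C$ is a cycle of length $\ell$. Let two consecutive edges have levels $r<r'$, and let $S$ be their intersection. Both $f_S(r)$ and $f_S(r')$ lie in $\{-1,0\}$. So~\eqref{eq:step} gives $r'=r+2$, $r\in I$, and $t_r\in S$.

Since $\ell>k\sigma$, some edge of $C$ contains none of the vertices $t_i$. Let $r$ be its level, and put $N:=|V(C)\cap A_r|$. If all the edges of $C$ have level $r$, then $\ell r=kN$. This forces $m\mid r$, which is impossible as $m$ is even. So the level is not constant, and in particular $\sigma>0$.

The edges of $C$ that avoid a given vertex are consecutive. Hence, by the first paragraph, every edge of level above $r$ contains $t_r$, and every edge of level below $r$ contains $t_{r-2}$. In other words,
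\begin{equation}\label{eq:sides}
|e\cap A_r|>r\ \Rightarrow\ t_r\in e,\qquad\qquad |e\cap A_r|<r\ \Rightarrow\ t_{r-2}\in e .
\end{equation}

Write $u\ell=Qk+1$. Starting at a vertex $v$, go $u$ times around $C$, discard the first entry, and cut the rest into $Q$ consecutive edges. We call this the \emph{cut at $v$}.

Let $u=1$. Cut at $t_r$ if this vertex lies on $C$, and at any vertex outside $A_r$ otherwise. By~\eqref{eq:sides}, we get $N\le Qr$. Next cut at $t_{r-2}$ if it lies on $C$, and at any vertex of $A_r$ otherwise. This gives $N\ge Qr+1$, a contradiction.

Let $u\ge3$. The elements of $I$ differ by at least $6$, so the levels on $C$ are either $r$ and $r+2$, or $r$ and $r-2$. In the first case $r\in I$, and every edge has $r$ or $r+1$ vertices in $A_r$. Exactly $u-1$ edges of the cut at $t_r$ contain $t_r$, so $uN\le Qr+u-1$. The cut at a vertex of $A_r$ gives $uN\ge Qr+1$. These bounds are incompatible, since $u\mid r$. In the second case $r-2\in I$, and we apply the same argument to the complement of $A_r$ and the vertex $t_{r-2}$. It yields
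\[Q(k-r)+1\le u(\ell-N)\le Q(k-r)+u-1,\]
which is impossible since $u$ divides $k-r=(k-2)-(r-2)$.
\end{proof}

The two claims prove the lower bound in Theorem~\ref{thm:even}.

\section{From cycles to closed walks}\label{sec:delete}

Given many disjoint closed walks, we build a cycle that takes only one edge from each of them. The next lemma lets us jump between corresponding places of different walks while keeping the length fixed modulo $k$.

\begin{lemma}\label{lem:jump}
For all $k\ge3$, $\alpha>0$, and $s$ there exists $M$ such that the following holds in every sufficiently large $n$-vertex $k$-graph $H$ with $\delta(H)\ge\alpha n$. Every family of $M$ pairwise disjoint tuples contains $s$ tuples with this property: for any two of them $y\ne y'$, any integer $q$ with $3(k-1)!\le q\le s$, and any set $X$ of at most $s$ vertices, there is a path of length $qk$ from $y$ to $y'$ whose vertices outside $y$ and $y'$ avoid $X$.
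\end{lemma}

\begin{proof}
We call the elements of $\Z_k$ \emph{positions}. A tuple $y=(y_1,\dots,y_{k-1})$ occupies the positions $1,\dots,k-1$. An \emph{order} is a sequence $\rho=(\rho_1,\dots,\rho_r)$ of distinct positions with $\rho_1=0$, and it is \emph{full} if $r=k$. Fix $s'$ large in terms of $k$ and $s$.

\begin{claim}\label{cla:tree}
If $M$ is large enough, then there are a subfamily $\cY$ of $s'$ tuples and, for every order $\rho$, a set $W_\rho$ of $s'$ vertices, all pairwise disjoint, such that
\begin{equation}\label{eq:tree}
\{w_1,\dots,w_r\}\cup\{y_i: i\notin\rho\}\ \text{ is an edge}
\end{equation}
whenever $\rho=(\rho_1,\dots,\rho_r)$ is an order, $y\in\cY$, and $w_j\in W_{(\rho_1,\dots,\rho_j)}$ for all $j\le r$.
\end{claim}

\begin{proof}
We treat the orders by increasing length, and at each step we shrink $\cY$ and the sets already chosen. Shrinking preserves~\eqref{eq:tree}. When we come to $\rho$, every element of
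\[\Pi:=\cY\times W_{(\rho_1)}\times\dots\times W_{(\rho_1,\dots,\rho_{r-1})}\]
determines the $(k-1)$-set $\{w_1,\dots,w_{r-1}\}\cup\{y_i:i\notin\rho\}$, which has at least $\alpha n$ neighbors. So at least $\alpha n/2$ vertices are neighbors for at least an $\alpha/2$-fraction of $\Pi$. If the factors of $\Pi$ are large enough, then by Theorem~\ref{thm:box} each of these vertices is a neighbor for all the elements of a box of any prescribed size. The number of boxes does not depend on $n$, so one box works for $\Omega(n)$ vertices. Shrink the factors to this box, and choose $W_\rho$ among these vertices, disjoint from everything so far. The number of steps depends only on $k$, so a large enough $M$ suffices.
\end{proof}

For a full order $\pi$, the sets $W_{(\pi_1,\dots,\pi_j)}$, $1\le j\le k$, span a complete $k$-partite $k$-graph $K_\pi$. We place the part $W_{(\pi_1,\dots,\pi_j)}$ at the position $\pi_j$. We build walks indexed by integers, in which the entry with index $z$ has position $z$ mod $k$. A stretch of indices \emph{follows} $K_\pi$ if each entry comes from the part of $K_\pi$ at its position.

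Let $\rho$ be an order that is not full, let $P$ be the set of positions missing from it, and let $i\in P$. List $P$ in the cyclic order of $\Z_k$ as $i=i_1,i_2,\dots,i_h$, and define the full orders
\[\pi^-:=(\rho,i_h,\dots,i_1)\qquad\text{and}\qquad\pi^+:=(\rho,i_1,\dots,i_h).\]
The $k$-graphs $K_{\pi^-}$ and $K_{\pi^+}$ have the same parts at the positions in $\rho$. Take any $y\in\cY$ and a \emph{block} of $k$ consecutive indices that starts at the position $i$. In the block, put the entries of $y$ at the positions in $P$, and vertices of the common parts at the other positions. Follow $K_{\pi^-}$ before the block and $K_{\pi^+}$ after it.

This sequence is a walk. Indeed, $k$ consecutive entries that start before the block use $y$ at the positions $i_1,\dots,i_j$ for some $j\ge0$, and they form an edge by~\eqref{eq:tree} for the order $(\rho,i_h,\dots,i_{j+1})$. Any other $k$ consecutive entries use $y$ at the positions $i_{j+1},\dots,i_h$ for some $j\le h$, and they form an edge by~\eqref{eq:tree} for the order $(\rho,i_1,\dots,i_j)$. We call this walk a \emph{passage} from $\pi^-$ to $\pi^+$.

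\begin{claim}\label{cla:strong}
The digraph on the full orders whose arcs are the passages is strongly connected.
\end{claim}

\begin{proof}
We show by induction on $|P|$ that the full orders beginning with $\rho$ are mutually reachable. If $|P|\le1$, then there is only one of them. Otherwise, group them by the entry that follows $\rho$. Each group is mutually reachable by induction. The passage defined by $\rho$ and $i$ leads from the group of $i_h$, the cyclic predecessor of $i$ in $P$, to the group of $i$. So the groups are joined in a directed cycle. The claim is the case $\rho=(0)$.
\end{proof}

Now let $y\ne y'$ belong to $\cY$. Consider the passage defined by $\rho=(0)$ and $i=1$. Its second half, with $y$ at the indices $1,\dots,k-1$, leads from $y$ into $K_{(0,1,\dots,k-1)}$. Its first half, with $y'$ at the indices $qk+1,\dots,qk+k-1$, leads from $K_{(0,k-1,\dots,1)}$ to $y'$. By Claim~\ref{cla:strong}, we can join these two full orders by fewer than $(k-1)!$ passages. Between consecutive blocks we follow the current $K_\pi$ for at least $k$ indices, and fewer than $2k$ are enough to reach the required position. Hence everything fits when $q\ge3(k-1)!$, and for larger $q$ we follow one $K_\pi$ for longer.

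As $s'$ is large, we can use a new tuple of $\cY$ for each passage and a new vertex of $W_\rho$ at each occasion, always avoiding $X$. The walk is then a path of length $qk$, so any $s$ tuples of $\cY$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
Let $L:=L(k,\alpha/2)$ be given by Lemma~\ref{lem:short}, and put $\ell_0:=L(1+3\cdot k!)$. Call a closed walk \emph{short} if its length is at most $L$ and congruent to $\ell$ modulo $k$. Let $M'$ be large in terms of $k$, $\alpha$, and $\ell$, and take a maximal family of pairwise vertex-disjoint short closed walks.

If the family has fewer than $M'$ members, let $T$ be the union of their vertex sets. Then $|T|\le LM'$ and $\delta(H-T)\ge\alpha n/2$. As $H-T$ has no short closed walk, Lemma~\ref{lem:short} shows that $T$ is as required.

Otherwise, at least $M'/L$ members have the same length $L'$. For such a walk $w$ and $j\in\Z_{L'}$, let $y_j(w)$ be the tuple that starts at its $j$-th entry. Apply Lemma~\ref{lem:jump} successively for each $j$, always with $s\ge\ell$, to the tuples $y_j(w)$ of the walks that are still left. We end with distinct walks $w_j$, $j\in\Z_{L'}$, such that the conclusion of the lemma holds for the pair $y_{j+1}(w_j)$, $y_{j+1}(w_{j+1})$ for every $j$.

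From $w_j$ take the single edge that leads from $y_j(w_j)$ to $y_{j+1}(w_j)$. These $L'$ edges are disjoint. Since $\ell\ge\ell_0$, we can write $\ell=L'+k\sum_jq_j$ with all $q_j\ge3(k-1)!$. For each $j$ in turn, join $y_{j+1}(w_j)$ to $y_{j+1}(w_{j+1})$ by a path of length $q_jk$ whose other vertices avoid the chosen edges and the earlier paths. The result is a copy of $C^k_\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Let $c$ be given by Theorem~\ref{thm:delete} for $\alpha=1/3$. Suppose that $H$ is $C^k_\ell$-free with $\delta(H)>n/3+c$, and put $G:=H-T$ and $N:=|V(G)|$. Then $\delta(G)>N/3$, so Theorem~\ref{thm:MR} gives a partition $A\cup B$. In particular $k$ is even, so $m<k$.

Take $m$ vertices of $B$ and $k-1-m$ vertices of $A$. Since $m$ is odd, they extend to an edge $e$ with $|e\cap B|=m$. If $v,v'\in e$ lie in the same part, then $N(e\setminus\{v\})$ and $N(e\setminus\{v'\})$ lie in that part too, and therefore they have a common vertex $w$. The three moves $v\to w$, $v'\to v$, $w\to v'$ exchange $v$ and $v'$ in any ordering of $e$.

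Order $e$ so that its vertices in $B$ occupy the $m$ coordinates divisible by $g$. The rotation by $\ell$ preserves this set of coordinates, so it is a product of such exchanges. By Lemma~\ref{lem:moves}, $G$ has a closed walk of length $\ell$ mod $k$, a contradiction.

For the lower bound, the constructions behind Theorem~\ref{thm:known} have three nearly equal parts, and every $(k-1)$-set has all the other vertices of some part as neighbors~\cite{HLS,MR}. Their minimum codegree is thus $n/3-O(1)$.
\end{proof}

\section{Codegree threshold of $C^3_\ell$}\label{sec:three}

We first describe the $3$-graphs near the threshold that have no forbidden closed walk. The idea of marking an apex in each edge appears in~\cite{KLP,PSS}, and our starting inequalities are those of~\cite{PSS}.

\begin{lemma}\label{lem:struct}
Fix $c$, and let $G$ be a $3$-graph on $N\ge N_0(c)$ vertices with $\delta(G)\ge N/3-c$ in which every closed walk has length divisible by $3$. Then all the vertices but at most one can be split into non-empty parts $V_i$, $i\in\Z_3$, so that every edge among them has two vertices in some $V_i$ and one in $V_{i+1}$.
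\end{lemma}

\begin{proof}
For an ordered edge $x$, the permutations of its coordinates that can be achieved by moves form a subgroup of $S_3$. By Lemma~\ref{lem:moves} it contains no $3$-cycle, so it fixes a coordinate. Choose such a coordinate, and for every ordered edge reachable from $x$, call its vertex in this coordinate the \emph{apex}. The apex depends only on the underlying edge. We do this once for each class of edges connected by moves.

The edges through a pair $vw$ differ by single moves. So either the apex of each of them is its third vertex, and we call $vw$ a \emph{base pair}, or they all have the same apex, say $w$, and we write $v\to w$. Let $B(v)$, $O(v)$, and $I(v)$ be the sets of $w$ such that $vw$ is a base pair, $v\to w$, and $w\to v$, respectively. They partition $V(G)\setminus\{v\}$, and
\begin{equation}\label{eq:nbrs}
N(vw)\subseteq O(v)\cap O(w)\ \text{ if $vw$ is a base pair},\qquad N(vw)\subseteq B(v)\cap I(w)\ \text{ if $v\to w$}.
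\end{equation}

At most one vertex has $B(v)=O(v)=\emptyset$. If it exists, we call it the \emph{sink}. By~\eqref{eq:nbrs}, every other vertex has $|B(v)|,|O(v)|\ge\delta(G)$, and also $|I(v)|\ge\delta(G)$ unless $I(v)=\emptyset$. Call $v$ \emph{full} if all three sets are non-empty; then each has size $N/3+O(1)$. Every vertex of $O(v)$ other than the sink is full.

Write $X\sqsubseteq Y$ if $|X\setminus Y|=O(1)$, and $X\approx Y$ if also $Y\sqsubseteq X$. The implied constants depend only on $c$. If $w$ is full, then~\eqref{eq:nbrs} gives
\begin{equation}\label{eq:approx}
O(w)\sqsubseteq O(v)\ \text{ if $vw$ is a base pair},\qquad I(w)\sqsubseteq B(v)\ \text{ if $v\to w$},
\end{equation}
and both relations become $\approx$ when $v$ is full too.

\begin{claim}\label{cla:rotate}
If $v\to w$ and both are full, then $(B(w),O(w),I(w))\approx(O(v),I(v),B(v))$.
\end{claim}

\begin{proof}
We have $I(w)\approx B(v)$ by~\eqref{eq:approx}. Any other full $w'\in O(v)$ satisfies $I(w')\approx B(v)\approx I(w)$. If $w'\to w$, then $B(w')\approx I(w)\approx I(w')$, which is absurd. By symmetry, $w\to w'$ is also impossible. So $ww'$ is a base pair, and hence $O(v)\approx B(w)$. The third relation follows by taking complements.
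\end{proof}

Two full vertices that form a base pair have a common full out-neighbor. So by Claim~\ref{cla:rotate} their three sets agree up to $\approx$. Fix a full vertex and call its three sets $U_1,U_2,U_3$. Comparing with it, we see that every full vertex $v$ satisfies $(B(v),O(v),I(v))\approx(U_i,U_{i+1},U_{i+2})$ for exactly one $i\in\Z_3$, and we put $v$ in $V_i$. Base pairs of full vertices lie inside a part, and arcs between full vertices go from $V_i$ to $V_{i+1}$. Thus all three parts are non-empty, and the edges among them have the required form.

It remains to exclude a vertex $v$ with $I(v)=\emptyset$. Choose $v_i\in V_i$. By~\eqref{eq:approx}, either $vv_i$ is a base pair and $U_{i+1}\sqsubseteq O(v)$, or $v\to v_i$ and $U_{i+2}\sqsubseteq B(v)$. The first alternative for $i$ is incompatible with the second one for $i-1$. So the same alternative holds for all $i$, and one of $O(v)$, $B(v)$ has size $N-O(1)$. This contradicts $|B(v)|,|O(v)|\ge\delta(G)$.
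\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $H$ is $C^3_\ell$-free with $\delta(H)>\lfloor(n-1)/3\rfloor$, that is, $\delta(H)\ge n/3$. Take $T$ from Theorem~\ref{thm:delete}. Traversing a closed walk twice negates its length modulo $3$, so all closed walks in $H-T$ have length divisible by $3$. Apply Lemma~\ref{lem:struct} and add the possible extra vertex to $T$. We obtain a partition $V(H)=V_1\cup V_2\cup V_3\cup T$ with $|T|=O(1)$ such that every edge of $H-T$ is regular in the sense of Section~\ref{sec:constr}.

A pair meeting both $V_i$ and $V_{i+1}$ has all its neighbors in $V_i\cup T$. So $|V_i|\ge n/3-|T|$ for each $i$, and thus $|V_i|=n/3+O(1)$. It follows that every pair lies in $O(1)$ regular triples that are not edges.

Consider a transversal $(v_1,v_2,v_3)\in V_1\times V_2\times V_3$. For $t\in T$, let $P_t\subseteq\{12,23,31\}$ be the set of pairs $ij$ such that $tv_iv_j$ is an edge. The three pairs $v_iv_j$ have together at least $n$ neighbors, counted with multiplicity, and at most $\sum_i(|V_i|-1)=n-|T|-3$ of these lie outside $T$. Hence
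\begin{equation}\label{eq:excess}
\sum_{t\in T}(|P_t|-1)\ge3 .
\end{equation}

A positive fraction of the transversals have the same collection $(P_t)_{t\in T}$. By Theorem~\ref{thm:box}, these transversals contain a positive fraction of the $\ell$-boxes $X_1\times X_2\times X_3$. Only an $O(1/n)$-fraction of the boxes span a regular triple that is not an edge. So we can fix a box in which all regular triples are edges, and in which $t$ forms an edge with every pair from $X_i\times X_j$ whenever $ij\in P_t$.

We describe cycles by cyclic words, where the letters $i$ stand for distinct vertices of $X_i$. Suppose first that $|P_t\cap P_{t'}|\ge2$ for some $t\ne t'$. By cyclic symmetry, assume that both sets contain $12$ and $23$. Then we have the cycles
\[1\,2\,t\,3\,2\,2\,3\,t'\,2\,1\qquad\text{and}\qquad 2\,1\,t\,2\,3\,2\,t'\,1\]
of lengths $10$ and $8$. Otherwise, \eqref{eq:excess} forces three vertices with $P_{t_1}=\{12,23\}$, $P_{t_2}=\{23,31\}$, and $P_{t_3}=\{31,12\}$. Then we have the cycles
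\[2\,1\,t_1\,2\,3\,t_2\,1\,3\,t_3\,1\qquad\text{and}\qquad 1\,2\,t_1\,3\,2\,t_2\,3\,1\,t_3\,2\,1\]
of lengths $10$ and $11$.

Each of the four cyclic words has three consecutive letters that form a regular triple. Repeating these letters increases the length by $3$. So in both cases $H$ contains $C^3_\ell$, a contradiction.
\end{proof}

\section{Codegree threshold of $C^k_\ell$ with even $m$}\label{sec:even}

In this section we prove the upper bound in Theorem~\ref{thm:even}. Fix $k$ and a large $\ell$ with $m$ even. Suppose that for infinitely many $n$ there is a $C^k_\ell$-free $k$-graph $H$ on $n$ vertices with
\begin{equation}\label{eq:assume}
2\delta(H)>n-2k+4+\sigma(k,\ell).
\end{equation}
The asymptotic notation refers to this sequence, and we freely pass to subsequences.

Theorems~\ref{thm:delete} and~\ref{thm:MR} give a partition $V(H)=A\cup B\cup T$ with $|T|=O(1)$ such that every edge of $H-T$ meets both $A$ and $B$ in an odd number of vertices. We may assume that $T$ is the same set for all $n$. The \emph{type} of a subset of $A\cup B$ is its number of vertices in $A$. Outside $T$, a $(k-1)$-set of even type has neighbors only in $A$, and one of odd type only in $B$. Hence $|A|$ and $|B|$ are $n/2+O(1)$, and all but an $O(1/n)$-fraction of the $k$-sets of any odd type are edges.

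We again describe cycles by cyclic words, now in the letters $A$, $B$, and distinct vertices of $T$. A \emph{window} consists of $k$ consecutive letters, and its type is its number of letters $A$. To embed a word, we replace each letter $A$ or $B$ by an independent uniformly random vertex of that part. With probability $1-o(1)$, the vertices are distinct and all the windows of odd type that avoid $T$ become edges.

\medskip\noindent\textbf{The words.} Let $h\in\{1,2\}$, let $t_1,\dots,t_h\in T$ be distinct, and let $x\in\Z_k$. Let $\Lambda_0,\dots,\Lambda_h\subseteq\Z_k$ have odd sizes and satisfy $\Lambda_h=\Lambda_0+\ell$. Define a word with indices $1,\dots,\ell$ as follows. Put $t_j$ at the index that is congruent to $x$ and lies in $(jk,jk+k]$. At any other index $z$, preceded by exactly $j$ vertices of $T$, put $A$ if $z$ mod $k$ lies in $\Lambda_j$, and $B$ otherwise.

Since $\Lambda_h=\Lambda_0+\ell$, the end of the word matches its beginning, and so every window avoiding $T$ has odd type. No window contains two vertices of $T$. The first window containing $t_j$ has type $|\Lambda_{j-1}\setminus\{x\}|$. As the window slides over the residues $x+1,\dots,x+k-1$, its type rises by one at each element of $\Lambda_j\setminus\Lambda_{j-1}$ and drops by one at each element of $\Lambda_{j-1}\setminus\Lambda_j$.

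We use sets that change as little as possible under the shift by $\ell$. Let $r$ be odd with $0<r<k$. As $m$ is even, we can write $r=am+b$ with $0<b<m$ and $0\le a<g$. For $e\in\Z_k$, an \emph{$(r,e)$-set} is the union of $\{e,e+\ell,\dots,e+(b-1)\ell\}$ with any $a$ cosets of $g\Z_k$ that do not contain $e$. Such a set $\Lambda$ has size $r$, and
\begin{equation}\label{eq:shift}
\Lambda+\ell=(\Lambda\setminus\{e\})\cup\{e+p\},
\end{equation}
where $p\in\{1,\dots,k-1\}$ is the residue of $b\ell$. Note that $g\mid p$ and $e+p\notin\Lambda$.

\medskip
We first show that the link of each vertex of $T$ is almost determined by types.

\begin{claim}\label{cla:links}
For every $t\in T$ there is a set $J_t\subseteq\{0,\dots,k-1\}$ that contains exactly one of $i$ and $i+1$ for each even $i$, and has the following property. A random $(k-1)$-set of type $j$ forms an edge with $t$ with probability $1-o(1)$ if $j\in J_t$, and with probability $o(1)$ otherwise.
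\end{claim}

\begin{proof}
Fix an even $i\le k-2$. Choose independently and uniformly a sequence $Z$ of $i$ vertices of $A$ and $k-2-i$ vertices of $B$, and two more vertices $v\in A$ and $w\in B$. Let $F$ and $F'$ be the indicators of the events that $Z\cup\{t,v\}$ and $Z\cup\{t,w\}$ are edges. The codegree of $Z\cup\{t\}$ gives $\mathbb{E}F+\mathbb{E}F'\ge1-o(1)$.

Suppose that $\mathbb{E}[FF']$ stays bounded away from zero. Take an $(i+1,e)$-set $\Lambda$, and form the word with $h=1$, $t_1=t$, $\Lambda_0=\Lambda$, and $x=e$. Compare the $k-1$ letters before $t$ with the $k-1$ letters after it. By~\eqref{eq:shift}, at the residue $e+p$ we see $B$ before and $A$ after. At each of the other $k-2$ residues the two letters agree, and $i$ of these residues carry $A$. Every window through $t$ uses exactly one of the two letters at each residue. Apply Theorem~\ref{thm:box} with $s=2$ to the set of all $(Z,v,w)$ with $FF'=1$. It shows that all the windows through $t$ become edges with probability bounded away from zero. So $H$ contains $C^k_\ell$, a contradiction.

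Hence $\mathbb{E}[FF']=o(1)$, and therefore $F=1-F'$ with probability $1-o(1)$. Since $F'$ does not depend on $v$, resampling $v$ changes $F$ with probability $o(1)$. By symmetry, the same holds for each vertex of $Z$ in $A$. Likewise, resampling a vertex of $Z$ in $B$ changes $F'$, and hence $F$, with probability $o(1)$. Resampling all the vertices one by one, we find that two independent copies of $F$ agree with probability $1-o(1)$. So along a subsequence, one of $\mathbb{E}F$ and $\mathbb{E}F'$ tends to $1$ and the other to $0$.
\end{proof}

Thus none of our words can have the property that, for each $t\in T$ in the word, all the windows through $t$ have types in $J_t$. For odd $i\le k-3$, call $t$ an \emph{$i$-switch} if $i,i+1\in J_t$. Switches are our sidewalks, and the next two claims limit their number.

\begin{claim}\label{cla:one}
For each odd $i$ there is at most one $i$-switch.
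\end{claim}

\begin{proof}
Suppose that $t_1$ and $t_2$ are two of them. Let $\Lambda_0$ be an $(i,e)$-set. As $i\le k-3$, we can choose $x\notin\Lambda_0\cup\{e+p\}$. Put $\Lambda_1:=\Lambda_0\cup\{e+p,x\}$ and $\Lambda_2:=\Lambda_1\setminus\{e,x\}$, so that $\Lambda_2=\Lambda_0+\ell$ by~\eqref{eq:shift}. In the corresponding word, the type of the windows through $t_1$ rises once from $i$ to $i+1$. The type of the windows through $t_2$ drops once from $i+1$ to $i$. So $H$ contains $C^k_\ell$.
\end{proof}

\begin{claim}\label{cla:div}
If there is an $i$-switch, then $g=1$, and the inverse $u\in\{1,\dots,k-1\}$ of $\ell$ modulo $k$ divides both $i$ and $k-2-i$.
\end{claim}

\begin{proof}
Let $t$ be an $i$-switch, and let $a$ and $p$ be the numbers defined above for $r=i$. We first show that
\begin{equation}\label{eq:zero}
\text{for $1\le j<p$, every $(i,-j)$-set contains $0$.}
\end{equation}
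Indeed, suppose that $\Lambda$ is such a set with $0\notin\Lambda$. Form the word with $h=1$, $t_1=t$, $\Lambda_0=\Lambda$, and $x=0$. By~\eqref{eq:shift}, the type of the windows through $t$ starts at $i$, rises to $i+1$ at the residue $p-j$, and returns to $i$ at the later residue $k-j$. So $H$ contains $C^k_\ell$.

Exchanging $A$ and $B$ turns an $i$-switch into a $(k-2-i)$-switch. Hence~\eqref{eq:zero} also holds for $i':=k-2-i$ with its own value of $p$, and we may assume that $i\le i'$. In particular, $i<k/2$.

Suppose that $g\ge2$. Then $p\ge2$ and $a<g/2$, so $a\le g-2$. The coset of $-1$ differs from that of $0$, and we can choose the $a$ further cosets to avoid $0$. This contradicts~\eqref{eq:zero} for $j=1$.

So $g=1$, and then $b=i$ and $pu\equiv i$ mod $k$. The $(i,-j)$-set contains $0$ exactly when the residue of $ju$ lies in $\{0,\dots,i-1\}$. Let $j$ be the least positive integer with $ju\ge i$. If $u\ge i$, then $ju=u<k$, and otherwise $ju<i+u<k$. Thus the residue of $ju$ is at least $i$, and~\eqref{eq:zero} gives $p\le j$. Now $0<pu<k$ and $pu\equiv i$, so $pu=i$.

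In particular $u\le i$, and therefore $i'+u\le k-2$. So the least positive multiple of $u$ that is at least $i'$ is also smaller than $k$. The same argument then shows that $u\mid i'$.
\end{proof}

We can now finish the proof. By Claim~\ref{cla:div}, an $i$-switch exists only if $u\mid k-2$ and $i\in\{u,3u,\dots,k-2-u\}$. By Claim~\ref{cla:one}, there are thus at most $\sigma(k,\ell)$ switches in total.

If $J_t$ contains both $1$ and $k-2$, then $t$ is a switch. To see this, let $i$ be the largest odd element of $J_t$. Since $k-2\in J_t$, we have $i\le k-3$. As $i+2\notin J_t$, we get $i+1\in J_t$.

Choose random $(k-1)$-sets $S$ of type $1$ and $S'$ of type $k-2$. Each of them has $k-2$ vertices in the part that contains its neighbors outside $T$. So by Claim~\ref{cla:links}, with probability $1-o(1)$,
\begin{align*}
|N(S)|&\le|B|-(k-2)+|\{t\in T:1\in J_t\}|,\\
|N(S')|&\le|A|-(k-2)+|\{t\in T:k-2\in J_t\}|.
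\end{align*}
Only switches are counted in both lines. Adding them gives $2\delta(H)\le n-2k+4+\sigma(k,\ell)$, which contradicts~\eqref{eq:assume}. This completes the proof of Theorem~\ref{thm:even}.\qed

\section{Concluding remarks}\label{sec:outro}

We have found the exact codegree threshold of every long $3$-uniform tight cycle of positive density, and of every long tight cycle of density $1/2$. The length enters the proof of Theorem~\ref{thm:three} mainly through Theorem~\ref{thm:delete}. The construction works for all $\ell\ge5$, and the four words at the end of Section~\ref{sec:three} cover all $\ell\ge10$. These are exactly the lengths treated asymptotically in~\cite{Ma,PSS}.

\begin{question}
Is $\ex_2(n,C^3_\ell)=\lfloor(n-1)/3\rfloor$ for every $\ell\ge10$ not divisible by $3$ and all large $n$?
\end{question}

For odd $m$ and $k\ge5$, Corollary~\ref{cor:odd} leaves the additive constant undetermined. Theorem~\ref{thm:delete} still applies, so the missing ingredient is an analogue of Lemma~\ref{lem:struct}. In view of Theorem~\ref{thm:even}, the answer may depend on the residue of $\ell$ in a non-trivial way.

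\begin{problem}
Determine $\ex_{k-1}(n,C^k_\ell)$ for large $\ell$ and $n$ when $k\ge5$, $m$ is odd, and $\gamma(C^k_\ell)=1/3$.
\end{problem}

\end{document}
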